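\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\newcommand{\Para}[1]{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection\ #1.}}
\newcommand{\para}[1]{\par\medskip\refstepcounter{subsubsection}\noindent{\bf\thesubsubsection\ #1.}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Irr}{Irr}
\def\sX{{\mathscr X}}\def\sU{{\mathscr U}}\def\sR{{\mathscr R}}
\def\cO{{\mathcal O}}\def\cB{{\mathcal B}}\def\cF{{\mathcal F}}
\def\p{{\mathfrak p}}\def\q{{\mathfrak q}}\def\m{{\mathfrak m}}
\def\Sep{{\rm (Sep)}}\def\Glu{{\rm (Glu)}}\def\Et{{\rm (Et)}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\begin{center}
{\bf\Large Connected and irreducible components in arbitrary families}

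\medskip
{\em Claude. Autonomous unpublished manuscript}
\end{center}

{\def\thefootnote{\relax}\footnotetext{Key words: connected components, irreducible components, Stein factorization, $h$-topology, valuation rings.}}

\begin{abstract}
Let $\sX$ be an algebraic stack of finite presentation over a scheme $S$. Romagny proved that the connected components, and the irreducible components, of the fibres form \'etale algebraic spaces when $\sX$ is flat with geometrically reduced fibres. We remove both hypotheses, and give necessary and sufficient conditions for the components to form a quasi-finite algebraic space, up to universal homeomorphism. Over a noetherian base the conditions always hold outside a closed subset of codimension at least two, and this bound is optimal. The proof rests on a characterization of quasi-finite algebraic spaces among $h$-sheaves.
\end{abstract}

\section{Introduction}

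\Para{Motivation}
There are two well-known situations in which the connected components of the geometric fibres of $\sX\to S$ are the points of a space over $S$. If $\sX$ is proper, the space is given by the Stein factorization. It is finite over $S$, and it ramifies where components come together. If $\sX$ is flat with geometrically reduced fibres, it is the space $\pi_0(\sX/S)$ of Romagny \cite[Th.~2.5.2]{Ro}, constructed for smooth schemes in \cite[(6.8)]{LMB}. This space is \'etale, and it is non-separated where a component breaks apart. Romagny's theorem also provides an \'etale space $\Irr(\sX/S)$ of irreducible components.

In an arbitrary family both phenomena occur. Romagny's functors already fail to be representable for two sections that meet over a discrete valuation ring \cite[3.1]{Ro}. One should therefore look for a space which may be both ramified and non-separated, that is, a quasi-finite algebraic space. We determine exactly when it exists, with no assumption of flatness, reducedness or properness.

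\Para{Connected components}
Let $V$ be a valuation ring over $S$ with algebraically closed fraction field. A section of $\sX$ over $V$ selects a connected component in each fibre of $\sX_V$. We call such a family a {\em thread}. The constructible subsets which restrict to threads over all $V$ form a functor $\pi_0(\sX/S)^c$. It does not see nilpotents, so outside the \'etale case it can only be represented up to universal homeomorphism, that is, as a sheaf for the $h$-topology.

We prove (Theorem~\ref{main}) that it is represented in this sense by a quasi-finite, locally separated algebraic space if and only if two conditions hold. First, a thread is determined by its generic and closed fibres. Second, threads over $V_\p$ and $V/\p$ which agree at $\p$ glue to a thread over $V$. These conditions are also equivalent to the existence of a Stein factorization
\[
\sX\longrightarrow Y\longrightarrow S,
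\]
where $Y$ is quasi-finite and locally separated, and $\sX\to Y$ is an $h$-covering with geometrically connected fibres.

\Para{Irreducible components}
There is a similar functor $\Irr(\sX/S)^c$ and the same criterion holds. Here the gluing condition is automatic. It follows that the space of irreducible components exists whenever the geometric fibres are generically reduced, even if $\sX$ is not flat (Corollary~\ref{genred}). For flat $\sX$ we also decide when Romagny's two functors of open components are representable. They then coincide with ours (Proposition~\ref{open}), so our spaces extend his.

\Para{Application: existence in codimension one}
Let $S$ be noetherian. For {\em every} stack of finite type over $S$, both spaces of components exist over an open set containing all points of codimension at most one (Corollary~\ref{codim}). For instance, every stack of finite type over $\mathbb Z$ or over a curve has a Stein factorization and a space of irreducible components.

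This is optimal for every base. Near any point of codimension two there is a flat family of affine conics whose components are not separated by any morphism to a quasi-finite algebraic space (Proposition~\ref{counter}).

\Para{Remarks}
Several extensions of the two classical cases are known. Ferrand \cite{Fe} and Huang, Orecchia and Romagny \cite{HOR} construct \'etale hulls of flat morphisms whose fibres need not be reduced; the points of these hulls are in general not the components. Holzschuh, Schmidt and Stix \cite{HSS} use a sheaf of fibrewise connected components to factor certain morphisms through finite \'etale covers. Hall and Rydh \cite{HR} construct Stein factorizations of some non-proper morphisms, in which the first arrow is proper. In these works either the second arrow is \'etale or the first is proper. We require neither.

Our main tool is a representability criterion for $h$-sheaves (Theorem~\ref{rep}). The gluing condition in it is the excision condition of Bhatt and Mathew \cite{BM}, from whom we also take the use of ultraproducts. Lemma~\ref{etale} is a variant of a known description of \'etale sheaves among arc-sheaves, compare \cite{HS}. The quotient in Proposition~\ref{local} is formed by taking invariant functions, as in \cite{Ko}. The use of valuations of rank two to detect locally closed sets comes from \cite[3.3]{Ro}. So does the idea, attributed there to Vistoli, of looking at conics for a counterexample.

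\Para{Notation}
Base schemes are quasi-compact and quasi-separated. Algebraic spaces and stacks are quasi-separated. A {\em quasi-finite} space over $S$ is of finite presentation with finite fibres. It is {\em locally separated} if its diagonal is an immersion.

A {\em test ring} is a valuation ring $V$ whose fraction field $K_V$ is algebraically closed; it may be a field. Its maximal ideal is $\m_V$ and its residue field is $k_V$. An {\em extension} of test rings is an injective local homomorphism.

\tableofcontents

\section{Constructible components}

\subsection{Definitions and preliminary remarks}

\para{Test rings}
We use the following standard facts.
\begin{itemize}
\item[(T1)] Localizations and integral quotients of a test ring $V$ are test rings. The ring $V$ is strictly henselian, and every fppf covering of $\Spec V$ has a section. A finitely generated $V$-subalgebra of an extension of $V$ is fppf over $V$ \cite[I.3.4.7]{RG}, so it retracts onto $V$.
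\item[(T2)] A chain of specializations $t_0\leadsto\dots\leadsto t_n$ in a scheme $T$ is the image of a chain of primes, running from $0$ to $\m_V$, of a test ring $V$ over $T$. If $T$ is noetherian, one can take $V$ of rank at most $n$, by composing valuations given by \cite[II.7.1.7]{EGA}.
\item[(T3)] A test ring $V$ over $S$ whose generic point maps to $\eta$ is an extension of the test ring $V\cap\overline{\kappa(\eta)}$ over $S$. The latter has finite rank if $S$ is of finite type over $\mathbb Z$. It has rank at most one if $S$ is noetherian of dimension at most one, by Krull--Akizuki.
\end{itemize}

\para{The $h$-topology}
A finite family of morphisms of finitely presented $S$-schemes with target $T$ is an {\em $h$-covering} if every test ring over $T$ lifts to one of its members. We use the same term for morphisms of stacks. For noetherian schemes, a single morphism of finite type is an $h$-covering if and only if it is universally submersive \cite[\S2]{Ry1}.

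A {\em sheaf on $S$} is a sheaf of sets for this topology. We extend sheaves to limits of finitely presented schemes by taking colimits. This defines $F(V)$ for a test ring $V$, and also the base change of $F$, since $h$-coverings descend through limits \cite[\S6]{Ry1}. We write $h_Y$ for the sheaf associated with an algebraic space $Y$ of finite presentation, and $\cO_h$ for $h_{\mathbb A^1}$.
\begin{itemize}
\item[(H1)] The functors $F\mapsto F(V)$ are unchanged by sheafification, commute with colimits and finite limits, and together detect isomorphisms. In particular $h_Y(V)=Y(V)$, and finite universal homeomorphisms induce isomorphisms of sheaves.
\item[(H2)] An algebraic space \'etale over $S$ is a sheaf on $S$ \cite[\S5]{Ry1}.
\item[(H3)] We have $\cO_h(T)=\cO(T^{\rm awn})$, where $T^{\rm awn}\to T$ is the absolute weak normalization. This map is a universal homeomorphism and commutes with \'etale base change \cite[\S8 and App.~B]{Ry1}.
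\end{itemize}
For (H1) over a separated noetherian base see \cite{GK}. Over any base it holds because a family through which all test rings lift has a finite subfamily with the same property; otherwise, take an ultraproduct of counterexamples.

\para{Definitions}
Let $\sX$ be an algebraic stack of finite presentation over $S$. We treat the two kinds of components together.

In the connected case, put $\sU_0=|\sX|$ and $\sU_d=\emptyset$ for $d\ne0$. In the irreducible case, let $\sU_d\subset|\sX|$ be the set of points which lie, in the geometric fibre, on exactly one irreducible component, this component having dimension $d$. In both cases let $\sR\subset|\sX\times_S\sX|$ be the set of pairs $(x,x')$ such that $x\in\bigcup_d\sU_d$ and $x'$ lies on the geometric component of $x$.

These sets commute with base change, and they are constructible. Indeed, by noetherian approximation and induction it suffices to check this over an integral base, after a dominant base change of finite type. We may then assume that the components of the geometric generic fibre spread out to closed substacks, of constant relative dimensions, whose fibres are the components of the geometric fibres (\cite[IV.9.7]{EGA}, \cite[App.~A]{Ro}).

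\begin{itemize}
\item[(1)] A point $x\in\sX(T)$ is {\em admissible} if it maps $T$ into a single $\sU_d$. We then write $D(x)\subset|\sX_T|$ for the preimage of $\sR$ under $x\times{\rm id}$.
\item[(2)] A {\em thread} over a test ring $V$ is a subset $D(x)\subset|\sX_V|$ with $x\in\sX(V)$ admissible.
\item[(3)] A {\em constructible component} over a finitely presented $S$-scheme $T$ is a constructible subset of $|\sX_T|$ whose pullback to every test ring over $T$ is a thread. The resulting functors are denoted by $\pi_0(\sX/S)^c$ and $\Irr(\sX/S)^c$.
\end{itemize}
Over an algebraically closed field, a thread is just a component.

\begin{lemm}\label{basic}
Let $F$ be $\pi_0(\sX/S)^c$ or $\Irr(\sX/S)^c$. Then $F$ is a sheaf and commutes with base change. The set $F(V)$ is the set of threads over $V$. It is finite, and $F(V)\to F(W)$ is bijective for every extension $V\to W$.
\end{lemm}

\begin{proof}
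Constructible subsets descend along surjections of finite presentation and commute with limits. Hence $F$ is a sheaf and $F(V)$ is a set of threads. Every thread occurs, because an admissible point over $V$ comes from an admissible point over a finitely presented scheme. Compatibility with base change follows from (H1).

The map $F(V)\to F(W)$ is injective because $\Spec W\to\Spec V$ is surjective. Let $x\in\sX(W)$ be admissible. The primes of $W$ above a given prime $\p$ of $V$ are totally ordered, so their images lie on the same component of $\sX_{\kappa(\p)}$. As $\kappa(\p)$ is algebraically closed, $x\times x$ maps $\Spec(W\otimes_VW)$ into $\sR$. By constructibility, $x$ comes from an admissible point over a finitely generated $V$-subalgebra $B\subset W$ such that $\Spec(B\otimes_VB)$ maps into $\sR$. A retraction $B\to V$ gives an admissible $x'\in\sX(V)$ with $D(x')_W=D(x)$.

Finally, $\sX$ comes from a base of finite type over $\mathbb Z$. To prove finiteness we may thus assume by (T3) that $V$ has finite rank, and then it is clear.
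\end{proof}

\subsection{Irreducible components along a valuation}

Choose a smooth surjection $A\to\sX$ of constant relative dimension $e$, with $A$ an affine scheme. A {\em generic lift} over a test ring $V$ consists of an extension $W$ of $V$ and a point $a\in A_V(W)$ which sends the closed point to a maximal point of $A_{k_V}$.

\begin{lemm}\label{lifts}
Consider irreducible components.
\begin{itemize}
\item[\rm(1)] A generic lift sends every point of $\Spec W$ to a maximal point of a fibre of $A_V$. The components of the fibres of $\sX_V$ obtained in this way form a thread.
\item[\rm(2)] Let $V$ have finite rank. A family $(D_\p)$ of components of the fibres of $\sX_V$ is a thread if and only if $D_\q\subset\overline{D_\p}$ whenever $\p\subset\q$. It then comes from a generic lift through any prescribed maximal point of $A_{k_V}$ above the generic point of $D_{\m_V}$.
\end{itemize}
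\end{lemm}

\begin{proof}
(1) Let $\xi$ be the image of the closed point, and let $t_1,\dots,t_n\in\cO(A)$ give a transcendence basis of $\kappa(\xi)$ over $k_V$. Let $\q$ be a prime of $W$ above $\p$. The $t_i$ remain independent over $\kappa(\p)$ at $a(\q)$, since a relation can be scaled to have coefficients in $V/\p$, one of them a unit. On the other hand, the fibre has dimension at most $n$ at $a(\q)$, by upper semicontinuity \cite[IV.13.1.3]{EGA}. So $a(\q)$ is the generic point of a component of dimension $n$. Thus $a$ maps $\Spec W$ into $\sU_{n-e}$. It defines a thread over $W$, which descends to $V$ by Lemma~\ref{basic}.

(2) Suppose that the family is $D(x)$, where $x$ maps into $\sU_d$. We may assume $\p=0$ and $\q=\m_V$. Lift $x$ to $a\in A(V)$. Every component of a fibre of $A_V$ which meets this section has dimension $d+e$ and dominates the corresponding member of the family. Let $Z$ be the closure of such a component of the generic fibre. For an irreducible scheme of finite type dominating a valuation ring, the closed fibre is pure of the same dimension as the generic fibre \cite[IV.14.3.10]{EGA}. So a component of $Z_{k_V}$ through $a(\m_V)$ is a component of $A_{k_V}$, and it dominates $D_{\m_V}$. This gives the inclusion.

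Conversely, suppose that the inclusions hold. Generizations lift along $A_V\to\sX_V$, so the generic points of the $D_\p$ lift to a chain of specializations ending at the prescribed point. Apply (T2) and (1).
\end{proof}

\begin{lemm}\label{qc}
Each of the two sheaves is a quotient of $h_T$ for some finitely presented $S$-scheme $T$.
\end{lemm}

\begin{proof}
For connected components take $T=A$. For $F=\Irr(\sX/S)^c$ we may assume $S$ affine and of finite type over $\mathbb Z$. The images $F_\lambda\subset F$ of the maps $h_T\to F$ form a directed family. Suppose that none of them equals $F$. For each $\lambda$ choose a thread $D_\lambda\notin F_\lambda(V_\lambda)$ over a test ring of finite rank, and a generic lift $a_\lambda\in A(W_\lambda)$ defining it. Let $(V,W,a)$ be the ultraproduct of these data, for an ultrafilter containing all final segments.

Fix finitely many generators of $\cO(A)$. For almost all $\lambda$, the same $n$ generators give a transcendence basis at the closed point of $a_\lambda$. By \L o\'s's theorem they are independent over $k_V$ at the closed point of $a$, and this point lies in the open subset of $A$ where the fibre dimension is at most $n$. So $a$ is a generic lift.

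Let $D(x)$ be its thread, with $x\in\sX(V)$. The point $x$ comes from an admissible point over an affine scheme $T$ of finite type. The map $(x,a)\colon\Spec W\to T\times_SA$ factors through an affine scheme of finite type over $T\times_SA$ which maps into $\sR$. By \L o\'s's theorem again, $D_\lambda$ is in the image of $T(V_\lambda)$ for almost all $\lambda$. This is absurd as soon as $F_\lambda$ contains the image of $h_T$.
\end{proof}

\subsection{Representability: statements}

For a sheaf $F$ and a test ring $V$, consider the following conditions.
\begin{itemize}
\item[\Sep] The map $F(V)\to F(K_V)\times F(k_V)$ is injective.
\item[\Glu] For every prime $\p$, the map $F(V)\to F(V_\p)\times_{F(\kappa(\p))}F(V/\p)$ is bijective.
\item[\Et] The map $F(V)\to F(k_V)$ is bijective.
\end{itemize}
The first two are empty conditions when $V$ has rank at most one. If \Et\ holds for all $V$, then so do the other two.

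\begin{theo}\label{main}
Let $\sX$ be an algebraic stack of finite presentation over $S$, and let $F$ be $\pi_0(\sX/S)^c$ or $\Irr(\sX/S)^c$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $F\simeq h_Y$ for a quasi-finite, locally separated algebraic space $Y$ over $S$.
\item[\rm(b)] Conditions \Sep\ and \Glu\ hold for all test rings over $S$.
\end{itemize}
If $S$ is noetherian, they are also equivalent to each of the following.
\begin{itemize}
\item[\rm(c)] $F\simeq h_Y$ for some algebraic space $Y$ of finite type over $S$.
\item[\rm(d)] Conditions \Sep\ and \Glu\ hold for all test rings of rank two over $S$.
\end{itemize}
For $F=\pi_0(\sX/S)^c$ and any $S$, they are equivalent to the following.
\begin{itemize}
\item[\rm(e)] There is a factorization $\sX\to Y\to S$ in which $Y$ is quasi-finite and locally separated, and $\sX\to Y$ is an $h$-covering with geometrically connected fibres.
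\end{itemize}
In this case $F\simeq h_Y$. For $F=\Irr(\sX/S)^c$, condition \Glu\ always holds. Finally, $F$ is an \'etale algebraic space if and only if \Et\ holds for all test rings.
\end{theo}

\begin{coro}\label{codim}
If $S$ is noetherian, there is a largest open subscheme over which these equivalent conditions hold. It contains every point $s$ with $\dim\cO_{S,s}\le1$.
\end{coro}

\begin{coro}\label{genred}
If the geometric fibres of $\sX$ are generically reduced, then $\Irr(\sX/S)^c$ satisfies {\rm(a)}. If moreover $\sX$ is flat, it is an \'etale algebraic space.
\end{coro}

The proofs are given in \ref{proofs}.

\section{Quasi-finite sheaves}

In this section $S$ is noetherian.

\subsection{Definitions and statement}

\para{Definitions}
A sheaf $F$ is {\em coherent} if $F$ and all fibre products $h_T\times_Fh_{T'}$ are quotients of sheaves of the form $h_{T''}$, with $T,T',T''$ schemes of finite type. It is {\em quasi-finite} if in addition the sets $F(V)$ are finite and unchanged by extensions of $V$. It is {\em excisive} if \Glu\ holds for all test rings. These properties are stable under finite limits and base change.

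A map $G\to F$ of quasi-finite sheaves is {\em \'etale} if $G(V)\to F(V)\times_{F(k_V)}G(k_V)$ is bijective for all $V$.

\begin{theo}\label{rep}
A sheaf $F$ on $S$ is isomorphic to $h_Y$ for a quasi-finite algebraic space $Y$ if and only if it is quasi-finite and satisfies \Glu\ for test rings of rank two. Given in addition a stack $\sX$ of finite type and a map $\sX\to F$, one can choose $Y$ so that this map comes from a morphism $\sX\to Y$.
\end{theo}

Necessity is contained in the next lemma.

\begin{lemm}\label{spaces}
Let $Y$ be an algebraic space of finite presentation over any base.
\begin{itemize}
\item[\rm(1)] The sheaf $h_Y$ is excisive. It is quasi-finite if $Y$ is.
\item[\rm(2)] If a test ring $V$ dominates a strictly henselian local subring $B$, then $Y(B)\to Y(V)$ is injective.
\end{itemize}
\end{lemm}

\begin{proof}
Let $Y'\to Y$ be an \'etale covering by an affine scheme. A point of $Y$ with values in a strictly henselian ring lifts uniquely to $Y'$ once a lift of its geometric closed point is chosen. This reduces \Glu\ and (2) to the affine case, where they follow from $V=V_\p\times_{\kappa(\p)}V/\p$ and from $B\subset V$.

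Coherence is clear. If $Y$ is quasi-finite, then $Y'(V)\subset Y'(K_V)$ is finite and unchanged by extensions. So $Y(V)$ is finite and $Y(V)\to Y(W)$ is surjective. It is injective by (2).
\end{proof}

\para{Elementary properties}\label{elem}
Let $S$ be affine and $F$ coherent. There are affine schemes $T_1\rightrightarrows T_0$ of finite type such that $F(V)$ is the quotient of $T_0(V)$ by the image of $T_1(V)$, for all $V$. The graph of a map of coherent sheaves has a similar description. Hence the injectivity or surjectivity of a map built from the values of coherent sheaves on $V$ and $k_V$ is a first-order property of the ring $V$, with parameters in $\cO(S)$. Likewise, \Glu\ at $\p$ is a first-order property of the pair $(V,\p)$.

Call a property of test rings over $S$ {\em elementary} if it is first-order and unchanged by extensions. Algebraically closed, nontrivially valued fields eliminate quantifiers in the language of rings with divisibility \cite{Rob}, and every test ring has a nontrivially valued extension. So an elementary property is a finite Boolean combination of conditions ``$a$ divides $b$'' with $a,b\in\cO(S)$.

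By the compactness theorem, the images in $S$ of the closed points of the test rings with such a property form a pro-constructible set. The same holds for the generic points. Recall that the closure of a pro-constructible set consists of the specializations of its points.

\begin{lemm}\label{ranktwo}
A quasi-finite sheaf which satisfies \Glu\ in rank two is excisive.
\end{lemm}

\begin{proof}
We may assume $S$ affine. Given $(V,\p)$, write $V_1,\dots,V_4$ for $V$, $V_\p$, $V/\p$, $\kappa(\p)$. For a finitely generated $\cO(S)$-subalgebra $B\subset V$, let $B_j$ be its image in $V_j$, localized at the centre of $V_j$. Then $V_j$ is the union of the rings $B_j$. For $B$ large, there are sections $F(V_j)\to F(B_j)$ compatible with the maps of the square.

Consider the property of a test ring $W'$ over $B_j$ that $F(V_j)\to F(W')$ is bijective. It is elementary, so it depends only on the divisibilities among finitely many elements of $B_j$. Enlarge $B$ so that those divisibilities which hold in $V_j$ hold in $B_j$. Every test ring dominating $B_j$ then has the same divisibilities as $V_j$, and so has the property.

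By (T2) there is a pair $(W,\q)$ over $B$, with $W$ of rank at most two, such that $W_j$ dominates $B_j$ for all $j$. The squares $F(V_\bullet)$ and $F(W_\bullet)$ are isomorphic, and the second is cartesian.
\end{proof}

\subsection{Local structure}

Here $S$ is noetherian and strictly local, with closed point $s$. A test ring over $S$ is {\em centred} if its closed point maps to $s$. Every test ring $W$ over $S$ is a localization of a centred one: take the preimage in $W$ of a centred valuation ring of $k_W$.

We use proper base change in degrees $0$ and $1$ \cite[XII.5]{SGA4}. For $P$ proper over $S$, it says that an \'etale sheaf of sets has the same sections on $P$ and on $P_s$, and that $P$ and $P_s$ have the same finite \'etale covers.

\begin{lemm}\label{proper}
Let $Q$ be a proper $S$-scheme. Let $F$ be a quasi-finite excisive sheaf on $Q$ whose restriction to $Q_s$ is constant with value $I$, and let $y\in I$. For a centred test ring $V$ over $Q$, let $F_y(V)$ be the fibre of $F(V)\to F(k_V)=I$ at $y$.

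Then there are a proper $Q$-scheme $P$ and a map $h_P\to F$ such that the image of $P(V)$ is $F_y(V)$ for every centred $V$ over $Q$.
\end{lemm}

\begin{proof}
We argue by noetherian induction on $Q$, and may assume $Q$ integral. Let $K$ be an algebraic closure of its function field, and let $Z$ be the Riemann--Zariski space of valuation rings of $K$ over $Q$. Then $Z=\varprojlim P$, where $P$ runs through the integral proper $Q$-schemes equipped with a dominant $Q$-morphism $\Spec K\to P$. Each $V\in Z$ is the union of the local rings at its centres. The centred rings form the closed subspace $Z_0=\varprojlim P_s$.

Let $\cF$ be the colimit of the pullbacks to $Z_0$ of the Zariski sheaves defined by $F$ on the schemes $P$. Its stalk at $V$ is $F(V)$.

\smallskip
{\em Step 1: the sets $F_y(V)$ are the stalks of a locally constant subsheaf $\cF_y\subset\cF$.}
Fix $V\in Z_0$. Extend the elements of $F_y(V)$ to sections $\sigma_1,\dots,\sigma_n$ of $F$ on an affine neighbourhood $P'$ of the centre of $V$ in some $P$. Let $N$ be the set of $W\in Z_0$ with centre in $P'$ for which the $\sigma_i$ enumerate $F_y(W)$ without repetition. It is constructible by \ref{elem}.

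A generization of $W$ in $Z_0$ is a localization $W_\p$ such that $W/\p$ lies over $Q_s$. Then $F(W/\p)=F(\kappa(\p))=I$, so \Glu\ gives $F_y(W)=F_y(W_\p)$. Thus $N$ is stable under generization, hence open.

\smallskip
{\em Step 2: the sheaf $\cF_y$ is constant, and its sections extend.}
Being finite and locally constant, $\cF_y$ comes from a finite locally constant sheaf on some $P_s$. This defines a finite \'etale cover of $P_s$, which extends to $P$. Since $K$ is algebraically closed, the extension is split by a further member of the system. So $\cF_y$ is constant.

Let $\sigma_1,\dots,\sigma_n$ be global sections trivializing it. They come from sections over some $P_s$ of the restriction of the Zariski sheaf $F$ on $P$. By proper base change there are elements of $F(P)$ with the same germs in the strict henselizations along $P_s$, and therefore with the same values on all $V\in Z_0$. They define a map $h_{P_1}\to F$, where $P_1$ is the disjoint union of $n$ copies of $P$.

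\smallskip
{\em Step 3: induction.}
Every point of $P_s$ is the centre of an element of $Z_0$. Hence the image of $P_1(V)$ lies in $F_y(V)$ for every centred test ring $V$ over $Q$. Call a centred ring {\em bad} if the inclusion is strict. Over each affine open of $Q$ this is an elementary property; its invariance under extensions follows from (T1).

By Step~2 and (T3), no bad ring dominates $Q$. By \ref{elem}, all bad rings therefore lie over a closed subscheme $Q'\ne Q$. The induction hypothesis gives a scheme $P_2$ for $Q'$, and $P_1\sqcup P_2$ has the required property.
\end{proof}

A quasi-finite sheaf $F$ on $S$ is constant over $s$. Indeed, $F(s)=F(\bar s)$ because $\bar s\to s$ is purely inseparable, and every test ring over $s$ is an extension of $\kappa(\bar s)$. So $F_y$ is defined for each $y\in F(\bar s)$.

\begin{prop}\label{local}
Let $F$ be a quasi-finite excisive sheaf on $S$, and let $y\in F(\bar s)$. There are a finite $S$-scheme $Y$ and a map $h_Y\to F$ which induces a bijection $Y(V)\to F_y(V)$ for every centred $V$. This map is \'etale.
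\end{prop}

\begin{proof}
Take $h_P\to F$ as in Lemma~\ref{proper}, with $Q=S$. Now put $Q=P\times_SP$, and let $E\subset h_Q$ be the equalizer of the two maps to $F$. As a sheaf on $Q$ it is quasi-finite and excisive, and over $Q_s$ it is the final sheaf. Apply Lemma~\ref{proper} to $E$, and let $R\subset Q$ be the reduced image of the resulting proper scheme. Then $h_R\subset E$, and a centred test ring over $Q$ lies in $E$ if and only if it lies in $R$. Thus
\[
P(V)/R(V)=F_y(V)\qquad\text{for every centred $V$ over $S$.}
\]
An algebraically closed field $\Omega$ over $S$ is the fraction field of a centred ring $V$. By properness, $P(\Omega)=P(V)$ and $R(\Omega)=R(V)$. So $R(\Omega)$ is an equivalence relation with finitely many classes. The classes are closed in $P_\Omega$, hence also open.

Let $B$ be the equalizer of $\cO(P)\rightrightarrows\cO(R)$, and put $Y=\Spec B$. Then $Y$ is finite over $S$, the map $P\to Y$ is proper and surjective, and $R\subset P\times_YP$. We claim that this inclusion is an equality of sets.

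Let $\bar t$ be a geometric point of $S$, with strict localization $S'$. A class $C\subset P_{\bar t}$ extends to an open and closed subset of $P_{S'}$. Its two preimages in $R_{S'}$ agree on the closed fibre, so they agree. By flat base change, the corresponding idempotent lies in $B\otimes\cO(S')$. Hence distinct classes have distinct images in $Y_{\bar t}$, which proves the claim. It follows that $h_Y=h_P/h_R$. This gives the map $h_Y\to F$ and the bijections.

Finally, write an arbitrary test ring as $W=V_\p$ with $V$ centred. Since $Y$ is finite, $Y(W)=Y(V)=F_y(V)$ and $Y(k_W)=Y(V/\p)=F_y(V/\p)$. Condition \Glu\ now reads $Y(W)=F(W)\times_{F(k_W)}Y(k_W)$.
\end{proof}

\subsection{\'Etale charts}

We return to an arbitrary noetherian base.

\begin{lemm}\label{etale}
A quasi-finite sheaf $G$ on $S$ which satisfies \Et\ for all test rings is a quasi-compact \'etale algebraic space.
\end{lemm}

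\begin{proof}
The sheaf $G$ is excisive. Let $S'$ be the strict localization at a geometric point $\bar s$, and let $y\in G(\bar s)$. The finite $S'$-scheme $Y$ of Proposition~\ref{local} has exactly one point over each centred test ring, hence over each algebraically closed field. So $h_Y=h_{S'}$, and $y$ lifts to $G(S')$. Two lifts agree on centred test rings, hence on all test rings, so they are equal. Thus $G(S')=G(\bar s)$.

Let $E$ be the \'etale algebraic space which represents the restriction of $G$ to the small \'etale site. The map $E\to G$ is bijective on geometric points. By \Et\ it is bijective on test rings, so it is an isomorphism by (H1) and (H2). The space $E$ is quasi-compact because $G$ is coherent.
\end{proof}

Consequently, the pullback of an \'etale map $G\to F$ to a scheme of finite type is an \'etale algebraic space. If $\sX\to F$ is a map from a stack of finite type, then $\sX_G=\sX\times_FG$ is an algebraic stack, representable, \'etale and quasi-compact over $\sX$.

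\begin{lemm}\label{chart}
Let $F$ be quasi-finite and excisive, and let $\sX\to F$ be a map from a stack of finite type. There are an affine quasi-finite $S$-scheme $U$ and an \'etale epimorphism $h_U\to F$ such that the projection $\sX_U\to h_U$ comes from a morphism $\sX_U\to U$.
\end{lemm}

\begin{proof}
Let $y$ be a geometric point of $F$ above $\bar s$. The finite scheme and the map of Proposition~\ref{local} descend to an affine \'etale neighbourhood $S'$ of $\bar s$. The failure of \'etaleness on a test ring over $S'$ is an elementary property. It does not occur when the closed point maps to a generization of $\bar s$, since such a ring lifts to the strict localization. By \ref{elem}, the map becomes \'etale after shrinking $S'$.

Pull all these maps back to a scheme of finite type covering $F$. Their images are open and cover it, so finitely many suffice. Their disjoint union is an \'etale epimorphism $h_U\to F$, with $U$ finite over an affine \'etale $S$-scheme $\Spec\Lambda$.

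By (H2), $\sX_U\to\Spec\Lambda$ is a morphism. Choose an $h$-covering $T\to\sX_U$ by an affine scheme on which the map to $h_U$ is given by a morphism $T\to U$. Put
\[
B=\cO(U)\times_{\cO(T)}\cO(\sX_U).
\]
The kernel of $B\to\cO(U)$ consists of nilpotents, and $B$ commutes with \'etale base change $\Lambda\to\Lambda'$. By (H2), every idempotent of $\cO(U)\otimes_\Lambda\Lambda'$ pulls back to an idempotent on $\sX_U\otimes_\Lambda\Lambda'$, so it comes from $B\otimes_\Lambda\Lambda'$. Therefore $B$ separates the points of each geometric fibre of $U$ over $\Lambda$.

Choose a finitely generated $\Lambda$-subalgebra $B_0\subset B$ with the same image in $\cO(U)$. It is finite over $\Lambda$, and $U\to\Spec B_0$ is a finite universal homeomorphism. Replace $U$ by $\Spec B_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{rep}}

By Lemma~\ref{ranktwo}, $F$ is excisive. Choose $U$ as in Lemma~\ref{chart}; if no stack is given, take $\sX=\emptyset$. Each of the two projections makes $h_U\times_Fh_U$ an \'etale space over $U$, but the two structures agree only up to universal homeomorphism. We first make them equal.

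\para{A structure sheaf}
For $G\to F$ \'etale, put
\[
\cB(G)=\cO_h(G)\times_{\cO_h(\sX_G)}\cO(\sX_G).
\]
On the small \'etale site of $U$, the three terms on the right are quasi-coherent $\cO_U$-algebras, by (H3) and flat base change. So $\cB$ is quasi-coherent there. Put $\tilde U=\Spec\cB(h_U)$. The kernel of $\cB\to\cO_h$ consists of nilpotents, so both maps $U^{\rm awn}\to\tilde U\to U$ are universal homeomorphisms.

Consider the \'etale maps $G\to F$ which factor through $h_U$ and for which all the maps $G(V)\to G(K_V)$ are injective. They include the fibre powers of $h_U$ over $F$. By Lemma~\ref{etale} and the valuative criterion, any factorization through $h_U$ identifies $G$ with $h_E$, where $E$ is separated and \'etale over $U$. In particular $E$ is a scheme.

The topological space of $E$ does not depend on the factorization. Its points are the classes of geometric points of $G$, and its open sets correspond to the \'etale monomorphisms into $G$. Equip it with $\cB$. We obtain a ringed space $\tilde G$ over $S$, functorial in $G$. Any factorization through $h_U$ identifies $\tilde G$ with the scheme $E\times_U\tilde U$.

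It follows that $G\mapsto\tilde G$ takes all maps over $F$ to \'etale morphisms of schemes and preserves fibre products. The two projections of $\cB$ give natural bijections $G(V)=\tilde G(V)$ and natural morphisms $\sX_G\to\tilde G$.

\para{The quotient}
Apply this functor to the groupoid $G_1=h_U\times_Fh_U\rightrightarrows h_U$. We get an \'etale groupoid $\tilde G_1\rightrightarrows\tilde U$. The map $\tilde G_1\to\tilde U\times_S\tilde U$ is unramified and injective on geometric points, so it is a monomorphism. The quotient $\tilde Y$ is therefore a quasi-compact, quasi-separated algebraic space, and $\tilde Y(V)=F(V)$ for all $V$. The morphism $\sX_U\to\tilde U$ descends to $\sX\to\tilde Y$.

\para{Finite type}
By \cite[Th.~D]{Ry2}, $\tilde Y$ is a limit of algebraic spaces $Y_\lambda$ of finite type over $S$, with affine transition maps. Passing to schematic images, we may assume that the maps $\tilde Y\to Y_\lambda$ are schematically dominant. For $\lambda$ large, $\tilde U\to\tilde Y$ descends to an \'etale covering $U_\lambda\to Y_\lambda$ with $U_\lambda$ affine, and $\tilde U\to U$ factors through $U_\lambda$.

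Since $\cO(U_\lambda)\subset\cO(\tilde U)$, both maps $\tilde U\to U_\lambda\to U$ are universal homeomorphisms. So $Y=Y_\lambda$ is quasi-finite, and $\tilde Y\to Y$ is an integral universal homeomorphism. The epimorphisms $h_U=h_{U_\lambda}\to h_Y$ and $h_U\to F$ thus have the same fibres on every test ring. Hence $F\simeq h_Y$. The morphism $\sX\to Y$ induces the given map, as one checks on $\sX_U$. \qed

\section{Spaces of components}

\subsection{Representability: proofs}\label{proofs}

Let $F$ be $\pi_0(\sX/S)^c$ or $\Irr(\sX/S)^c$. Given two elements of $F(T)$, their {\em agreement locus} is the set of points of $T$ where their fibres coincide. It is constructible by Chevalley's theorem.

\begin{lemm}\label{locclosed}
If $S$ is noetherian and \Sep\ holds in rank two, then agreement loci are locally closed and $F$ is quasi-finite.
\end{lemm}

\begin{proof}
Let $L\subset T$ be an agreement locus, and let $t_1\in\overline L$ be a generization of $t_2\in L$. Choose a generization $t_0\in L$ of $t_1$. By (T2) and \Sep, $t_1\in L$. So the constructible set $L$ is stable under generization in $\overline L$, hence open in $\overline L$. The equalizer of the two elements is $h_L$. With Lemmas~\ref{basic} and~\ref{qc}, this shows that $F$ is quasi-finite.
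\end{proof}

\begin{lemm}\label{limit}
Let $S=\varprojlim S_i$, with $S_i$ noetherian and affine transition maps, and let $\sX$ come from $S_0$. If \Sep\ and \Glu\ hold over $S$, then they hold over some $S_i$. The same is true for \Et.
\end{lemm}

\begin{proof}
We may assume $S_0$ affine. Choose an epimorphism $h_T\to F$ over $S_0$ with $T$ affine, and let $L\subset T\times_{S_0}T$ be the agreement locus. Condition \Sep\ fails for $V$ exactly when, for some prime $\p$, there is a $V$-point of $T\times_{S_0}T$ sending $0$ and $\m_V$, but not $\p$, into $L$. This is a first-order property of $(V,\p)$.

Suppose that it holds for a pair $(V_i,\p_i)$ over each $S_i$. Their ultraproduct, for an ultrafilter containing the final segments, lies over $S$ and has the same property. This is a contradiction. So \Sep\ holds over some $S_i$, and $F$ is coherent there by Lemma~\ref{locclosed}. Conditions \Glu\ and \Et\ are then first-order by \ref{elem}, and the same argument applies to them.
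\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(b). Lemma~\ref{spaces} gives \Glu. The equalizer of two points of $Y(V)$ is a subscheme of $\Spec V$. If it contains the generic and closed points, it is all of $\Spec V$. This gives \Sep.

(c)$\Rightarrow$(b). Again \Glu\ holds. Let $y,y'\in Y(V)$ be threads with the same generic and closed fibres. They are defined over a noetherian, strictly henselian local subring $B$ dominated by $V$: take the image of the strict henselization of a large finitely generated subalgebra. Let $W$ be a test ring of rank at most one dominating $B$. All fibres of $y_W$ and $y'_W$ agree, so $y_W=y'_W$. By Lemma~\ref{spaces}(2), $y=y'$.

(d)$\Rightarrow$(a). By Lemma~\ref{locclosed} and Theorem~\ref{rep}, $F\simeq h_Y$ with $Y$ quasi-finite. Let $T\to Y\times_SY$ be an \'etale chart, and let $M\to T$ be the pullback of the diagonal. Then $h_M=h_L$, where $L$ is closed in an open subscheme $T'\subset T$. By the valuative criterion, the monomorphism $M\to T'$ is proper, hence a closed immersion. So $Y$ is locally separated.

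The implications (a)$\Rightarrow$(c) and (b)$\Rightarrow$(d) are trivial. Over a general base, (b)$\Rightarrow$(a) follows from the noetherian case by approximation and Lemma~\ref{limit}.

Now let $F=\pi_0(\sX/S)^c$. If (b) holds, apply Theorem~\ref{rep} in the argument above to the map $\sX\to F$, $x\mapsto D(x)$. The resulting morphism $\sX\to Y$ is surjective on test rings, and its geometric fibres are the connected components. This is (e).

Conversely, let $g\colon\sX\to Y$ be as in (e). The geometric fibres of $g$ are then the connected components of the geometric fibres of $\sX$ over $S$. So $x,x'\in\sX(V)$ define the same thread if and only if $g(x)$ and $g(x')$ agree at every prime. By local separatedness, this means $g(x)=g(x')$. Thus $F$ and $h_Y$ are the same quotient of $\sX$.

For $F=\Irr(\sX/S)^c$, condition \Glu\ reduces to rings of finite rank by (T3) and Lemma~\ref{basic}. There it follows from Lemma~\ref{lifts}(2).

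Finally, \'etale spaces satisfy \Et. The converse follows from Lemmas~\ref{limit}, \ref{locclosed} and~\ref{etale}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{codim}]
Condition (b) is local on $S$. If $\dim\cO_{S,s}\le1$, every test ring over $\cO_{S,s}$ is an extension of one of rank at most one. So (b) holds over $\cO_{S,s}$ by Lemma~\ref{basic}, and over a neighbourhood of $s$ by Lemma~\ref{limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{genred}]
We show that a thread is determined by its closed fibre. We may assume that $V$ has finite rank. Let $\xi$ be a maximal point of $A_{k_V}$. The fibre is reduced at $\xi$, so a separating transcendence basis gives a map from a neighbourhood of $\xi$ in $A_V$ to $\mathbb A^n_V$ which is unramified at $\xi$.

The local ring of $\mathbb A^n_V$ at the generic point of the closed fibre is a valuation ring, and so is its strict henselization. The strict henselization of $A_V$ at $\xi$ is a quotient of the latter. Hence the generizations of $\xi$ are totally ordered, and they include at most one maximal point of each fibre. Lemma~\ref{lifts} now gives the assertion, and with it \Sep.

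If $\sX$ is flat, $\xi$ has a generization in the generic fibre, so there is a generic lift through $\xi$. Then \Et\ holds.
\end{proof}

\subsection{Open components and functoriality}

Romagny's functors $\pi_0(\sX/S)$ and $\Irr(\sX/S)$ classify open substacks, flat and of finite presentation over the base, whose geometric fibres are connected components or interiors of irreducible components, respectively. For flat $\sX$ they are formally \'etale and locally of finite presentation \cite[Lemma~2.1.2]{Ro}.

\begin{prop}\label{open}
Let $\sX$ be flat and of finite presentation over $S$.
\begin{itemize}
\item[\rm(1)] The functor $\pi_0(\sX/S)$ is an algebraic space if and only if the relation $\sR$ defined by connected components is open. It then equals $\pi_0(\sX/S)^c$.
\item[\rm(2)] The functor $\Irr(\sX/S)$ is an algebraic space if and only if the locus $\sU=\bigcup_d\sU_d$ defined by irreducible components is open and $\pi_0(\sU/S)$ is an algebraic space. It then equals $\Irr(\sX/S)^c$.
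\end{itemize}
\end{prop}

\begin{proof}
(1) The constructible set $\sR$ is open if and only if it is stable under generization, that is, if threads are determined by their closed fibres. By flatness and (T1), every component of $\sX_{k_V}$ meets a section. So $\sR$ is open if and only if $F=\pi_0(\sX/S)^c$ satisfies \Et.

In that case $F$ is an \'etale space. The universal constructible component is the graph of $\sX\to F$, so it is open. Every open component is in turn a constructible component, by (T1). Hence $\pi_0(\sX/S)=F$.

Conversely, if $\pi_0(\sX/S)$ is an algebraic space, it is \'etale. So each component of $\sX_{k_V}$ extends to an open component over $V$. This contains every section through the given component, which proves \Et.

(2) If $\Irr(\sX/S)$ is an algebraic space, then $\sU$ is the image of the universal open component under an \'etale map, so it is open. If $\sU$ is open, then $\Irr(\sX/S)=\pi_0(\sU/S)$ by definition.

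When this functor is representable, every point of $\sU(V)$ lies in an open component over $V$. That component is flat with irreducible fibres, so it has constant relative dimension, and the point is admissible. Thus $\Irr(\sX/S)^c$ and $\pi_0(\sU/S)^c$ are the same quotient of $\sU$.
\end{proof}

For reduced stacks, the ambiguity by universal homeomorphisms can be removed.

\begin{prop}
Let $S$ be a noetherian Nagata scheme, and let $\sX$ be a reduced stack satisfying \ref{main}{\rm(e)}. One can choose the factorization $g\colon\sX\to Y$ so that every $S$-morphism from $\sX$ to a quasi-finite, locally separated space factors uniquely through $Y$. This $Y$ is therefore canonical and functorial in $\sX$.
\end{prop}

\begin{proof}
The normalization $Y'$ of $Y$ in $\sX$ is finite over $Y$. The pullback of $\sX$ to a strict localization of $Y$ is connected, because $g$ is universally submersive with geometrically connected fibres. So the pullback of $Y'$ is local, and $Y'\to Y$ is a universal homeomorphism. Replace $Y$ by $Y'$. Then $\cO_Y$ is an integrally closed subalgebra of $g_*\cO_\sX$.

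Let $\varphi\colon\sX\to Z$ be a morphism as in the statement. It is constant on the geometric fibres of $g$. Let $\Gamma$ be the image of $|\sX|$ in $|Y\times_SZ|$. Its preimage in $\sX\times_SZ$ is the graph of $\varphi$. Locally closed subsets descend along $h$-coverings \cite[\S4]{Ry1}, so $\Gamma$ is locally closed.

Give $\Gamma$ its reduced structure. The map $\Gamma\to Y$ is bijective on geometric points. It is surjective on test rings because $g$ is, and injective on them because $Z$ is locally separated. So it is proper, hence finite. As $\cO_Y$ is integrally closed in $g_*\cO_\sX$, the morphism $\sX\to\Gamma$ factors through a section $Y\to\Gamma$. This gives the factorization. The equalizer of two factorizations is a subspace of $Y$ through which $g$ factors, so it equals $Y$.
\end{proof}

\subsection{A counterexample}

Corollary~\ref{codim} cannot be improved, even if one drops local separatedness and the covering condition.

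\begin{prop}\label{counter}
Let $S$ be noetherian, and let $s$ be a point with $\dim\cO_{S,s}=2$. Let $\Spec\Lambda$ be a neighbourhood of $s$, and let $a,c\in\Lambda$ be a system of parameters at $s$. Consider the flat $S$-scheme
\[
X=\Spec\Lambda[x,z]/\big(z(z-c)-ax\big).
\]
\begin{itemize}
\item[\rm(1)] Both functors of constructible components violate \Sep, and they still do so after pullback to any $h$-covering of $S$.
\item[\rm(2)] Every $S$-morphism $\varphi\colon X\to Z$ to a quasi-finite algebraic space sends two distinct connected components of some geometric fibre to the same point.
\end{itemize}
\end{prop}

\begin{proof}
The fibre is an affine line where $a\ne0$, two disjoint lines where $a=0$ and $c\ne0$, and a double line where $a=c=0$. Let $\sigma_0$ and $\sigma_1$ be the sections $(x,z)=(0,0)$ and $(0,c)$. Let $B$ be a two-dimensional integral quotient of the strict henselization of $\cO_{S,s}$. It has a prime $\p_a$ containing $a$ but not $c$, and a prime $\p_c$ containing $c$ but not $a$.

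(1) Take a test ring through the chain $0\subset\p_a\subset\m_B$. The threads of $\sigma_0$ and $\sigma_1$ agree at the generic and closed points, and they differ above $\p_a$. This test ring lifts to every $h$-covering.

(2) Take a test ring $V$ through $0\subset\p_c\subset\m_B$. Then $c/a\in\m_V$. The morphism
\[
\mathbb A^1_V\to X_V,\qquad \tau\mapsto\big(\tau(a\tau-c),\,a\tau\big),
\]
sends $\tau=0$ to $\sigma_0$ and $\tau=c/a$ to $\sigma_1$. Both of these sections of $\mathbb A^1_V$ factor through the strict henselization $C$ of $V[\tau]$ at $(\m_V,\tau)$, which is a normal domain.

Lift $\Spec C\to Z_V$ to an affine \'etale chart $Z'$. As $Z'$ is quasi-finite over $V$, the image of $\cO(Z')$ in $C$ is algebraic over $K_V$, so it lies in $K_V$. The two $V$-algebra maps $C\to V$ therefore agree on it. Thus $\varphi\sigma_0=\varphi\sigma_1$ over $V$. By Lemma~\ref{spaces}(2) the same holds over $B$. At $\p_a$, the two sections lie on different connected components.
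\end{proof}

\para{Remark}
For connected components, \Glu\ does not follow from \Sep. The scheme $X$ with equation $ax=c$ over $\Spec k[a,c]$ has geometrically connected or empty fibres, so \Sep\ holds. Take a test ring with a prime $\p$ such that $0\ne c\in\p$ and $a=uc$, where $u\in\m_V\setminus\p$. Then $X$ has sections over $V_\p$ and over $V/\p$, but none over $V$.

\end{document}
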